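\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Representing $\sigma$-ideals generated by compact sets]{A short proof of Saran's theorem on $\sigma$-ideals generated by compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Gee}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gd}{G_{\delta}}
\newcommand{\Is}{I_{\sigma}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bbn}{\mathbb{N}}

\begin{document}

\begin{abstract}
Let $I$ be a $\gd$ ideal of compact subsets of a compact Polish space $E$, with Solecki's property $(*)$. Saran proved that there is a compact family $\F$ of compact sets such that a $\gd$ set is covered by countably many members of $I$ exactly when the members of $\F$ meeting it form a meager subset of $\F$. She also showed that $\F$ can be taken upward closed if the members of $I$ are meager. We give a short proof of both assertions, which applies to arbitrary subsets of $E$.
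\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $E$ is a compact Polish space. For $A\subseteq E$ we write $\K(A)$ for the family of compact subsets of $A$, and we put
\[A^*=\{K\in\K(E): K\cap A\neq\emptyset\}.\]
The sets $\K(V)$ and $V^*$, for $V$ open, generate the Vietoris topology, which makes $\K(E)$ a compact Polish space. An \emph{ideal} is a nonempty family $I\subseteq\K(E)$ that contains the compact subsets and the finite unions of its members. We denote by $\Is$ the family of all subsets of $E$ that can be covered by countably many members of $I$.

The descriptive theory of such ideals goes back to Kechris, Louveau and Woodin \cite{KLW}. Among the $\gd$ ideals, Solecki \cite{SS1} singled out those with \emph{property $(*)$}: every set in $\Is$ is contained in a $\gd$ set $G$ with $\K(G)\subseteq I$. The compact meager sets and the compact null sets of a finite Borel measure are examples. He proved that each $\gd$ ideal $I$ with $(*)$ is \emph{represented} by a compact set $\F\subseteq\K(E)$, in the sense that a compact set $K$ belongs to $I$ if and only if $K^*$ is meager in $\F$. (This abbreviates ``$K^*\cap\F$ is meager in $\F$''.) When the members of $I$ are meager, Saran \cite{MS1} obtained a representing set that is \emph{upward closed}, that is, closed under passing to compact supersets.

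Solecki asked in \cite[section 7]{SS1} whether $\F$ can be chosen so that the same test decides which $\gd$ sets belong to $\Is$. Saran \cite{MS2} showed that it can. Our purpose is to give a simpler proof of her theorem. The proof makes no use of the definability of the set being tested, so we state the result as follows.

\begin{thm}\label{main}
Let $I\subseteq\K(E)$ be a $\gd$ ideal with property $(*)$. There is a compact set $\F\subseteq\K(E)$ such that
\begin{equation}\label{rep}
\forall A\subseteq E,\quad A\in\Is\iff A^*\text{ is meager in }\F.
\end{equation}
If every member of $I$ is meager, then $\F$ can be chosen upward closed.
\end{thm}

Taking $A$ to be $\gd$ gives \cite[Theorem 1]{MS2}. Taking $A$ to be analytic gives \cite[Corollary 2]{MS2}, which is deduced there from Solecki's covering theorem \cite{SS2}. Since $(*)$ implies $\Is\cap\K(E)=I$, we also recover the representations of \cite{SS1} and \cite{MS1}. None of these results is used below. Apart from textbook facts, we need only Solecki's description of property $(*)$ by open families (Theorem \ref{sol}), which is also the starting point of \cite{MS2}.

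The proof has two steps. We first forget the topology of $\F$ and construct compact sets $\Phi(x)$, indexed by points $x$ of the Baire space, such that $A\in\Is$ exactly when $\Phi(x)$ misses $A$ for comeagerly many $x$. We then add to $\Phi(x)$ two points, each of which determines $x$, and let $\F$ be the closure of the family of compact supersets of the resulting sets. In \cite{MS2} the corresponding information is stored in the way a compact set meets an infinite sequence of regular closed sets. It is recovered through a Banach--Mazur game, and countably many families built over three regions of $E$ are then joined together. The two added points replace both that coding and the joining, and one application of the Baire category theorem replaces the game and the reduction to ``everywhere big'' sets.

Several ideas are borrowed. The requirement that every tail of a sequence of basic open sets be small, condition \eqref{tail} below, is adapted from Cond.~(3c) in \cite[Proposition 6]{MS2}. Marking the members of an upward closed family by making them meet prescribed sets is a device of \cite{MS1,MS2}. The final passage to general ideals follows \cite[Theorem 8]{MS2}. Sorting the points of an arbitrary set by the basic open sets that the Baire category theorem assigns to them is a familiar technique; Ban\'a\v{s} \cite{Ban} uses it in a similar way on a different problem about $\K(E)$.

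\section{Preliminaries}

The empty set is an isolated point of $\K(E)$. We use freely that union is a continuous operation on $\K(E)$, that inclusion is a closed relation, that $K^*$ is closed for compact $K$, and that the finite subsets of a dense subset of $E$ are dense in $\K(E)$. We also need three standard facts about Polish spaces.

\begin{enumerate}
\item[(F1)] A Borel map between Polish spaces has a continuous restriction to some dense $\gd$ set \cite[8.38]{DST}.
\item[(F2)] A nonmeager coanalytic set has the Baire property, and so is comeager in some nonempty open set \cite[21.6 and 8.26]{DST}.
\item[(F3)] A nonempty perfect Polish space has a dense $\gd$ subset homeomorphic to $\bbn^\bbn$.
\end{enumerate}
For (F3), delete a countable dense set and the boundaries of the members of a countable basis. What remains is a zero-dimensional dense $\gd$ set with dense complement. Its compact subsets therefore have empty relative interior, and the Alexandrov--Urysohn theorem \cite[7.7]{DST} applies.

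\begin{lemma}\label{kernel}
Let $J$ be a nonempty family of subsets of $E$, closed under subsets and countable unions. Let $E_J$ be the complement of the union of all open sets in $J$. Then $E\setminus E_J\in J$, and each closed $K\in J$ meets $E_J$ in a relatively nowhere dense set.
\end{lemma}

\begin{proof}
The first assertion holds because $E$ is second countable. If $V$ is open and $V\cap E_J\subseteq K$, then $V\subseteq K\cup(E\setminus E_J)$. Hence $V\in J$, and $V\cap E_J=\emptyset$.
\end{proof}

Our upward closed families will all have one form. Given a Polish space $X$ and a continuous map $\Psi\colon X\to\K(E)$, let
\[\F_\Psi=\ol{\{\Psi(x)\cup L: x\in X,\ L\in\K(E)\}}.\]
This set is compact, and it is upward closed by the continuity of union.

\begin{lemma}\label{avoid}
Let $V\subseteq E$ be open and let $K\subseteq E$ be compact and nowhere dense. Suppose that the points $x$ with $\Psi(x)\cap K=\emptyset$ are dense in $\Psi^{-1}(\K(V))$. Then $K^*$ is nowhere dense in $\F_\Psi\cap\K(V)$.
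\end{lemma}

\begin{proof}
Since $\K(V)$ is open, the continuous map $(x,L)\mapsto\Psi(x)\cup L$ takes $\Psi^{-1}(\K(V))\times\K(V)$ onto a dense subset of $\F_\Psi\cap\K(V)$. The pairs for which both $\Psi(x)$ and $L$ miss $K$ are dense in this product. So the complement of the closed set $K^*$ is dense in $\F_\Psi\cap\K(V)$.
\end{proof}

Lastly, we recall Solecki's description of property $(*)$, in the form quoted in \cite[section 2]{MS2}. A family is \emph{downward closed} if it is closed under passing to compact subsets.

\begin{thm}[{Solecki \cite[section 5]{SS1}}]\label{sol}
If $I\subseteq\K(E)$ is a $\gd$ ideal with property $(*)$, then $I=\bigcap_{n\in\bbn}\U_n$ for some open, downward closed sets $\U_n\subseteq\K(E)$ such that for each $C\in\U_n$ there is $m$ with $C\cup L\in\U_n$ for all $L\in\U_m$.
\end{thm}

Of the last condition we use only the consequence
\begin{equation}\label{stable}
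C\in\U_n\ \text{ and }\ K\in I\implies C\cup K\in\U_n.
\end{equation}

\section{Proving the theorem}

In this section $I\subseteq\K(E)$ is a $\gd$ ideal with property $(*)$. The main construction needs a perfect set in which the members of $I$ are nowhere dense, so we begin with the case in which none is available.

\begin{prop}\label{special}
Suppose that every member of $I$ is meager, and that $E$ is the union of a countable set and a set in $\Is$. Then some compact upward closed set $\F$ satisfies \eqref{rep}.
\end{prop}

\begin{proof}
Let $T=\{a\in E:\{a\}\notin I\}$. No member of $I$ meets $T$, so the hypothesis implies that $T$ is countable and that $\Is$ consists of the sets disjoint from $T$. It is therefore enough to find $\F$ in which $K^*$ is nowhere dense for each $K\in I$, while $\{a\}^*$ has nonempty interior for each $a\in T$.

If $E$ is finite, take $\F=\K(E)$. Suppose that $E$ is infinite. Its isolated points belong to $T$, and they form a comeager set, so there are infinitely many of them. List them without repetition as $z_0,z_1,\ldots$, and write the rest of $T$ as the union of finite sets $D_0\subseteq D_1\subseteq\cdots$. Put $\Psi(n)=D_n\cup\{z_n\}$ for $n\in\bbn$, and let $\F=\F_\Psi$.

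If $K\in I$, then $K$ misses every $\Psi(n)$, so $K^*$ is nowhere dense in $\F$ by Lemma \ref{avoid} with $V=E$. Each $\{z_n\}^*$ is open and meets $\F$. Finally, let $a\in D_n$ and put $V=E\setminus\{z_i:i<n\}$. Then $\Psi(m)\subseteq V$ exactly when $m\ge n$, and in that case $a\in\Psi(m)$. Hence the closed set $\{a\}^*$ contains the nonempty relatively open set $\F\cap\K(V)$.
\end{proof}

The next proposition is the first of the two steps described in the introduction. The sets $P_1,P_2$ in it will later hold the two added points.

\begin{prop}\label{param}
Let $P_1,P_2$ be disjoint compact subsets of $E$. There are a dense $\gd$ set $X\subseteq\bbn^\bbn$ and a continuous map $\Phi\colon X\to\K(E)$ such that each $\Phi(x)$ misses at least one of $P_1,P_2$, and
\begin{equation}\label{par}
\forall A\subseteq E,\quad A\in\Is\iff\Phi^{-1}(A^*)\text{ is meager}.
\end{equation}
\end{prop}

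\begin{proof}
Take $(\U_n)$ as in Theorem \ref{sol}. Let $\B$ be a countable basis for $E$ that contains $\emptyset$ and is closed under finite unions. Call a nonempty finite or infinite sequence $(B_0,n_0),(B_1,n_1),\ldots$ in $\B\times\bbn$ \emph{admissible} if $B_0$ contains $P_1$ or $P_2$, and
\begin{equation}\label{tail}
\ol{B_{i+1}}\cup\dots\cup\ol{B_j}\in\U_{n_i}\quad\text{for all indices }i<j.
\end{equation}
Let $Z\subseteq(\B\times\bbn)^\bbn$ be the space of infinite admissible sequences, where $\B\times\bbn$ is discrete. For a finite admissible $s$, let $[s]$ be the set of its extensions in $Z$. For every $n$, the one-term sequence $(E,n)$ is admissible, and appending $(\emptyset,n)$ to a finite admissible sequence leaves it admissible. Thus $Z$ is the set of branches of a countable tree that branches infinitely at every node, and so it is homeomorphic to $\bbn^\bbn$. For $x=(B_i,n_i)_{i\in\bbn}\in Z$ put
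\[\Phi(x)=E\setminus\bigcup_i B_i.\]
This set misses $P_1$ or $P_2$. We first prove \eqref{par} for the map $\Phi$ on $Z$.

For the forward implication it suffices to show that $\Phi^{-1}(K^*)$ is nowhere dense for $K\in I$. Let $s=(B_i,n_i)_{i\le l}$ be admissible. By \eqref{stable},
\[K\cup\bigcup_{i<j\le l}\ol{B_j}\in\U_{n_i}\quad\text{for each }i\le l.\]
These finitely many conditions on $K$ are open, so they remain true with $\ol{B}$ in place of $K$, for some $B\in\B$ containing $K$. Then $t=s^\frown(B,0)$ is admissible, and $\Phi(x)$ misses $K$ for all $x\in[t]$.

Conversely, suppose that $\Phi^{-1}(A^*)\subseteq\bigcup_k N_k$, where each $N_k\subseteq Z$ is closed and nowhere dense. For $p\in A$ consider the closed set
\[Z_p=\{(B_i,n_i)_{i\in\bbn}\in Z: p\notin\ol{B_i}\text{ for all }i\}\subseteq\Phi^{-1}(A^*).\]
It is nonempty: as $p$ lies outside $P_1$ or $P_2$, we can choose $B_0$ containing that set with $p\notin\ol{B_0}$, and let all later $B_i$ be empty. By the Baire category theorem in $Z_p$, there are a finite admissible $s$ and $k\in\bbn$ with
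\begin{equation}\label{sort}
\emptyset\neq Z_p\cap[s]\subseteq N_k.
\end{equation}
Let $A_{s,k}$ be the set of all $p\in A$ that satisfy \eqref{sort}. These countably many sets cover $A$, so it remains to show that $\ol{A_{s,k}}\in I$.

Fix $n$. Since $N_k$ is nowhere dense, $s^\frown(\emptyset,n)$ has a finite admissible extension $t$ with $[t]\cap N_k=\emptyset$. Let $C$ be the union of the closures of the basic sets listed in $t$ after $s$. By \eqref{tail}, $C\in\U_n$. We claim that $A_{s,k}\subseteq C$. Suppose that $p\in A_{s,k}\setminus C$. Since $Z_p\cap[s]\ne\emptyset$, the point $p$ also avoids the closures of the basic sets listed in $s$. Continuing $t$ by $(\emptyset,0),(\emptyset,0),\ldots$ therefore gives a point of $Z_p\cap[t]$, and this point lies in $N_k$ by \eqref{sort}. That contradicts the choice of $t$. Hence $\ol{A_{s,k}}\subseteq C$, and so $\ol{A_{s,k}}\in\U_n$. As $n$ was arbitrary, $\ol{A_{s,k}}\in I$.

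Finally, compactness shows that $\Phi^{-1}(\K(V))$ is open for each open $V$. Writing $V$ as a countable union of compact sets, we see that $\Phi^{-1}(V^*)$ is $F_\sigma$. So $\Phi$ is Borel, and by (F1) its restriction to some dense $\gd$ set $X\subseteq Z$ is continuous. Passing to $X$ does not affect \eqref{par}.
\end{proof}

We now carry out the second step.

\begin{thm}\label{upward}
If every member of $I$ is meager, then some compact upward closed set $\F\subseteq\K(E)$ satisfies \eqref{rep}.
\end{thm}

\begin{proof}
Apply Lemma \ref{kernel} to the family $J$ of all unions of a countable set and a set in $\Is$. If $E_J$ is empty, Proposition \ref{special} applies. Otherwise $E_J$ is perfect, and the members of $I$ meet it in relatively nowhere dense sets. Choose two nonempty relatively open subsets of $E_J$ with disjoint closures $P_1$ and $P_2$. Each $P_j$ is again perfect, and the members of $I$ meet it in relatively nowhere dense sets.

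Take $X$ and $\Phi$ from Proposition \ref{param}. By (F3), for $j=1,2$ there is a homeomorphism $c_j$ of $X$ onto a dense $\gd$ subset of $P_j$. Note that $c_j^{-1}$ takes nowhere dense subsets of $P_j$ to nowhere dense subsets of $X$. Define
\[\Psi(x)=\Phi(x)\cup\{c_1(x),c_2(x)\},\qquad \F=\F_\Psi.\]

If $K\in I$, then the sets $\Phi^{-1}(K^*)$, $c_1^{-1}(K)$ and $c_2^{-1}(K)$ are meager, so $\Psi(x)$ misses $K$ for densely many $x$. By Lemma \ref{avoid} with $V=E$, the set $K^*$ is nowhere dense in $\F$. This gives the forward implication in \eqref{rep}.

For the converse, suppose towards a contradiction that $A\notin\Is$ and that some dense $\gd$ subset $\Gee$ of $\F$ is disjoint from $A^*$. The set
\[Y=\{x\in X:\text{no member of $\Gee$ contains }\Phi(x)\}\]
is coanalytic, and it contains $\Phi^{-1}(A^*)$, which is nonmeager by \eqref{par}. By (F2), $Y$ is comeager in a nonempty open set $O\subseteq X$. The two open sets $\{x:\Phi(x)\cap P_j=\emptyset\}$ cover $X$. After shrinking $O$, and exchanging the indices $1$ and $2$ if necessary, we may thus assume that
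\begin{equation}\label{trace}
\Psi(x)\cap P_1=\{c_1(x)\}\quad\text{for all }x\in O.
\end{equation}
Choose a relatively open $W\subseteq P_1$ with $c_1^{-1}(W)=O$, and let $V$ be the open set $E\setminus(P_1\setminus W)$. If $\Psi(x)\subseteq V$, then $c_1(x)\in W$, so $x\in O$. Together with \eqref{trace}, this shows that $\Psi^{-1}(\K(V))=O$. In particular, $\F\cap\K(V)$ is a nonempty open subset of $\F$.

The set $W\setminus c_1(Y)$ is meager in $P_1$. Cover it by compact sets $H_k\subseteq P_1$, $k\in\bbn$, that are nowhere dense in $P_1$, and hence in $E$. By \eqref{trace}, $\Psi(x)$ misses $H_k$ for all $x$ in the dense subset $O\setminus c_1^{-1}(H_k)$ of $O$. So Lemma \ref{avoid} shows that each $H_k^*$ is nowhere dense in $\F\cap\K(V)$. By the Baire category theorem, some $F\in\Gee\cap\K(V)$ misses every $H_k$. Consequently
\[F\cap P_1\subseteq c_1(Y).\]

Write $F=\lim_m\big(\Psi(x_m)\cup L_m\big)$ with $x_m\in X$ and $L_m\in\K(E)$. Passing to a subsequence, we may assume that $c_1(x_m)$ converges. Its limit lies in $F\cap P_1$, so it equals $c_1(x)$ for some $x\in Y$. Since $c_1$ is an embedding, $x_m\to x$, and therefore $\Phi(x)=\lim_m\Phi(x_m)\subseteq F$. This is impossible, because $x\in Y$ and $F\in\Gee$.
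\end{proof}

Only the first assertion of Theorem \ref{main}, for ideals that may have nonmeager members, is left.

\begin{proof}[Proof of Theorem \ref{main}]
Let $E'$ be the compact set given by Lemma \ref{kernel} for $J=\Is$. Then $I'=I\cap\K(E')$ is a $\gd$ ideal with property $(*)$ in the space $E'$, and its members are meager in $E'$. Apply Theorem \ref{upward} to $E'$ and $I'$ to obtain a compact set $\F\subseteq\K(E')\subseteq\K(E)$. (If $E'$ is empty, take $\F=\{\emptyset\}$.) Let $A\subseteq E$. Since $E\setminus E'\in\Is$, we have $A\in\Is$ if and only if $A\cap E'\in I'_\sigma$. This holds if and only if $(A\cap E')^*\cap\F$ is meager in $\F$, and that set equals $A^*\cap\F$. Thus \eqref{rep} holds. The second assertion is Theorem \ref{upward}.
\end{proof}

\end{document}
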